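\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\oO}{\overline\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\bD}{\mathbf D}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\underline d}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf\large Optimal convergence rates for the basic reproduction number of reaction-diffusion epidemic models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The basic reproduction number of a compartmental reaction-diffusion epidemic model is known to approach the largest local reproduction number as diffusion vanishes. We determine the optimal rate of this convergence, from above and from below, for every number $m\ge2$ of infected compartments and every H\"older order of the coefficients. No irreducibility is assumed, and the ratios of the diffusion rates are arbitrary. For Lipschitz coefficients and largest diffusion rate $d$, the error caused by the motion of infected individuals lies between $-Cd^{1/3}$ and $Cd^{1/(2m-1)}$, and both orders occur. For irreducible models the leading correction is identified with the principal eigenvalue of a scalar operator. The optimal rate for large diffusion is also obtained.

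\medskip\noindent{\bf Keywords}: Basic reproduction number; reaction-diffusion; cooperative systems; optimal convergence rate.
\end{abstract}

\section{Introduction}

The basic reproduction number $R_0$ decides whether an infection can invade a disease-free population. For ordinary differential equations it is the spectral radius of the next generation matrix \cite{DHM}, and this definition was carried over to spatial models in \cite{Thieme,WangZhao}. In a heterogeneous habitat $R_0$ depends on the diffusion rates and is rarely explicit, so one tries to approximate it. For the SIS model, Allen et al.\ \cite{Allen} showed that $R_0$ tends to the largest ratio of transmission to recovery as diffusion vanishes, and to the ratio of their means as diffusion grows.

We study the general model of \cite{WangZhao},
\begin{equation}\label{model}
\begin{cases}
\partial_tu_i=d_i\Delta u_i+\mathcal F_i(x,u)-\mathcal V_i(x,u),&x\in\Om,\ t>0,\ 1\le i\le n,\\
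\partial_\nu u_i=0,&x\in\partial\Om,\ t>0,\ 1\le i\le n.
\end{cases}
\end{equation}
Here $\Om\subset\R^N$ is a smooth bounded domain, $d_i>0$, the first $m$ compartments are the infected ones, $\mathcal F_i$ counts new infections, and $\mathcal V_i$ collects all other transfers. Chen and Shi \cite{ChenShi} proved that $R_0$ tends to the maximum $R^*$ of the local reproduction number $R(x)$ when all $d_i\to0$, and to the reproduction number $R^\infty$ of the averaged system when all $d_i\to\infty$. Their first theorem assumes irreducibility at every point, and their second assumes that only one eigenvalue has a nonnegative eigenvector. Both restrict the entrywise extrema of the coefficients. Special classes of models had been treated in \cite{MWW}. Zhang and Zhao \cite{ZhangZhao} later obtained both limits without irreducibility, even for time-periodic systems. The underlying small diffusion limit of the principal eigenvalue is due to Dancer \cite{Dancer}, Lam and Lou \cite{LamLou}, and Bai and He \cite{BaiHe}.

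These theorems identify the limits but give no error estimate. In this paper we find the optimal one for \eqref{model}. Let $m\ge2$, let the coefficients have H\"older order $\alpha>0$, and let $d=\max_{i\le m}d_i$. Let $\eta$ be the error in the coefficients caused by replacing the disease-free state by its limit. Put $\sigma=1$ if $R$ attains its maximum somewhere on $\partial\Om$, and $\sigma=2$ otherwise. Define
\begin{equation}\label{exponents}
\theta(\beta)=\frac{\beta}{2+\beta},\qquad \beta_-=\min\{\alpha,\sigma\},\qquad \beta_+=\min\Big\{\frac{\alpha}{m-1},\sigma\Big\}.
\end{equation}
Our main result, Theorem \ref{small}, is
\begin{equation}\label{main}
-C\big(d^{\theta(\beta_-)}+\eta\big)\le R_0-R^*\le C\big(d^{\theta(\beta_+)}+\eta^{1/m}\big).
\end{equation}
Theorem \ref{sharp} shows that both powers of $d$ are optimal for every $\Om$, $m$, $\alpha$ and $\sigma$. The upper bound has no scalar counterpart: diffusion can push $R_0$ above every local reproduction number, and the possible excess grows with $m$. Under the irreducibility assumption of \cite{ChenShi} we also find the leading term of $R_0-R^*$ (Theorem \ref{irred}). Large diffusion is treated in Theorem \ref{large}. Time-periodic coefficients are not considered here.

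The main difficulty is that the Perron vectors of a reducible family of matrices may be discontinuous. We replace them by approximate ones with the smallest possible order of logarithmic gradient. Several tools are borrowed. Lemma \ref{energy} adapts diagonal Lyapunov functions \cite{BP} and the inequalities of \cite{DV,FK}. Lemma \ref{minors} is modeled on the use of Glaeser's inequality \cite{Glaeser} in Bronshtein's theorem on hyperbolic polynomials \cite{Bronshtein,PR}. Scaling a matrix by its heaviest paths goes back to \cite{FP}, and weighting diffusion rates by Perron vectors is familiar from homogenization \cite{AC}.

We use the following notation. The spectral radius and the spectral bound are $r(\cdot)$ and $s(\cdot)$. Inequalities between vectors or matrices are entrywise, and a matrix is cooperative if its off-diagonal entries are nonnegative. The matrix of ones is $\bJ$, and $E_{ij}$ are the matrix units. The principal submatrix of $A=(a_{ij})$ on an index set $I$ is $A_I$, and $\hj$, $\widehat{ij}$ are the complements of $\{j\}$, $\{i,j\}$. We write $\cC^\alpha=C^{k,\alpha-k}$ with $k=\lceil\alpha\rceil-1$, so $\cC^1$ is the Lipschitz class. Positive constants $c,C$ do not depend on the diffusion rates, and $f\asymp g$ means $cg\le f\le Cg$. Integrals without a domain are over $\Om$, and $\|\cdot\|$ is the $L^2$ norm.

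Section 2 collects preliminaries, and Section 3 proves the estimates. Section 4 contains the examples showing optimality and an application. Some facts about polynomials are proved in the Appendix.

\section{Preliminaries}

Let $u^0$ be a disease-free steady state of \eqref{model}, and set
\[
F^0(x)=\big(\partial_{u_j}\mathcal F_i(x,u^0(x))\big)_{i,j\le m},\qquad V^0(x)=\big(\partial_{u_j}\mathcal V_i(x,u^0(x))\big)_{i,j\le m}.
\]
These matrices may depend on the diffusion rates. We need only the following from the model.
\begin{enumerate}
\item[(H1)] $F^0\ge0$ and $-V^0$ is cooperative, and both are continuous on $\oO$. There are matrix functions $F,V$, independent of the diffusion rates, such that $\eta:=\|F^0-F\|_\infty+\|V^0-V\|_\infty\to0$ in the limit considered.
\end{enumerate}
This follows from the convergence of $u^0$ assumed in \cite[(A7), (A8)]{ChenShi}, with $F,V$ evaluated at the limit of $u^0$.

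Let $\bD=\operatorname{diag}(d_1,\dots,d_m)$. For a continuous cooperative $A(x)$, write $\la(A)=s(\bD\Delta+A)$, with Neumann conditions. We recall the standard consequences of the comparison principle and the Krein--Rutman theorem. The number $\la(A)$ is an eigenvalue with a nonnegative eigenfunction. It is nondecreasing in $A$, and $\la(A_I)\le\la(A)$. If $\bD\Delta u+Au\le zu$ for a strictly positive $u$, then $\la(A)\le z$. If the reverse inequality holds weakly for a nonzero $u\ge0$, then $\la(A)\ge z$.

If $\la(-V^0)<0$, then $R_0=r\big(F^0(V^0-\bD\Delta)^{-1}\big)$. By \cite[Theorem 3.5]{Thieme},
\begin{equation}\label{sign}
R_0-\mu\ \text{ has the same sign as }\ \la(F^0/\mu-V^0)\qquad(\mu>0).
\end{equation}
The same holds for matrices, without diffusion.

\begin{lemma}\label{energy}
Let $A$ be continuous and cooperative, and let $p,q$ be strictly positive Lipschitz vector functions.
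\begin{enumerate}
\item[(i)] If $Aq\le zq$, $A^Tp\le zp$ and $|\nabla\log p_i|,|\nabla\log q_i|\le L$ on $\oO$, then $\la(A)\le z+dL^2$.
\item[(ii)] Let $\phi\in H^1(\Om)$. Suppose that, on the support of $\phi$, $p$ and $q$ are left and right Perron vectors of a cooperative matrix $A'\le A$. Then
\[
\la(A)\int p^Tq\,\phi^2\ge\int (p^TA'q)\phi^2-\sum_id_i\int|\nabla(\sqrt{p_iq_i}\,\phi)|^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $u_i=q_iw_i$, then
\begin{align}
\nabla u_i\cdot\nabla(p_iw_i)&=|\nabla(\sqrt{p_iq_i}\,w_i)|^2-\tfrac14p_iq_iw_i^2|\nabla\log(q_i/p_i)|^2,\label{id1}\\
\sum_ip_iw_i(Au)_i&=\tfrac12\sum_i\big(p_i(Aq)_i+q_i(A^Tp)_i\big)w_i^2-\tfrac12\sum_{i,j}p_ia_{ij}q_j(w_i-w_j)^2.\label{id2}
\end{align}
For (i), take an eigenfunction $u$, multiply its $i$th equation by $p_iw_i$, sum and integrate.

For (ii), let $z>\la(A)$. The resolvent applied to $(1,\dots,1)^T$ gives a strictly positive $u$ with $\bD\Delta u+Au\le zu$. Multiply row $i$ by $f_i^2/u_i$, where $f_i=\sqrt{p_iq_i}\,\phi$. Integration by parts gives $\int f_i^2\Delta u_i/u_i\ge-\int|\nabla f_i|^2$. Moreover,
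\[
\sum_{i,j}p_ia'_{ij}q_j\frac{w_j}{w_i}\ge\sum_{i,j}p_ia'_{ij}q_j(1+\log w_j-\log w_i)=p^TA'q.
\]
Let $z\to\la(A)$.
\end{proof}

Next we fix a cooperative matrix $A$ and a number $z>s(A)$, so that $(z-A_I)^{-1}\ge0$ for all $I$. Let $\chi_I(z)=\det(z-A_I)$, with $\chi_\emptyset=1$. Let $T^j(z)$ be the $j$th column of $(z-A)^{-1}$ divided by its $j$th entry. Thus $T^j\ge0$, $T^j_j=1$ and $AT^j\le zT^j$, with equality in every row $i\ne j$. In particular, $T^j$ does not depend on row $j$ of $A$. For $i\ne j$ put
\[
\tau_{ij}=\big((z-A_{\hj})^{-1}\big)_{ii}=\chi_{\widehat{ij}}/\chi_{\hj},\qquad S_{ij}=a_{ij}\tau_{ij}.
\]
For a path or cycle $\Gamma$ in $\{1,\dots,m\}$, let $S(\Gamma)$ be the product of $S_{ij}$ over its edges, and likewise for other weights.

\begin{lemma}\label{matrix}
\begin{enumerate}
\item[(i)] If $h\ge0$ and $Ah\le zh$, then $h\ge h_jT^j$. In particular, $T^j_iT^k_j\le T^k_i$.
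\item[(ii)] For $i\ne j$, $S_{ij}\le T^j_i\le\sum_\Gamma S(\Gamma)$, summed over simple paths from $i$ to $j$. For every cycle, $S(\Gamma)\le1$.
\item[(iii)] Let $s(A)\le0$ and $z>0$. Then $\chi_I$ has nonnegative coefficients, and
\[
\chi_I'=\sum_{i\in I}\chi_{I\setminus\{i\}},\qquad z\chi_I'\le m\chi_I,\qquad \chi_I\chi_I''\le(\chi_I')^2,\qquad \tau_{ij}\le m/z.
\]
Replacing $z$ by $Kz$, $K\ge1$, changes $\chi_I$, $\tau_{ij}$ and $T^j_i$ by factors in $[K^{-m},K^m]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vector $h-h_jT^j$ has zero $j$th entry, so (i) follows from $(z-A_{\hj})^{-1}\ge0$.

The identity $T^j_i=\sum_{k\ne j}((z-A_{\hj})^{-1})_{ik}a_{kj}$ gives $S_{ij}\le T^j_i$, and then (i) gives the bound for cycles. The expansion of a cofactor over simple paths \cite{MODW} reads
\begin{equation}\label{paths}
T^j_i=\sum_\Gamma a(\Gamma)\,\chi_{\Gamma^c}/\chi_{\hj},
\end{equation}
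where $\Gamma^c$ is the set of indices not on $\Gamma$. For $\Gamma=(i_0,\dots,i_k)$, let $I_l$ be the complement of $\{i_{l+1},\dots,i_k\}$. Then
\[
\chi_{\Gamma^c}/\chi_{\hj}=\prod_{l<k}\big((z-A_{I_l})^{-1}\big)_{i_li_l}\le\prod_{l<k}\tau_{i_li_{l+1}},
\]
because the entries of $(z-A_I)^{-1}$ increase with $I$. This proves (ii).

In (iii), the formula for $\chi_I'$ shows that all derivatives of $\chi_I$ are nonnegative at $0$. Also $(\log\chi_I)''=-\tr(z-A_I)^{-2}\le0$. The remaining assertions follow from these facts and \eqref{paths}.
\end{proof}

\begin{lemma}\label{gap}
Let $A$ and $-V$ be cooperative matrices, $s(-V)<0$ and $F\ge0$.
\begin{enumerate}
\item[(i)] $s(A+\eta\bJ)\le s(A)+C\eta^{1/m}$ for $0\le\eta\le1$, where $C$ depends only on $m$ and a bound for $A$.
\item[(ii)] If $\mu>R:=r(FV^{-1})$ and $g\ge\tr V^{-1}$, then $s(F-\mu V)\le-(\mu-R)/g$.
\end{enumerate}
\end{lemma}
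\begin{proof}
At $z=s(A+\eta\bJ)$ we have $(z-s(A))^m\le\det(z-A)\le C\eta$, which is (i). For $G=V^{-1}$, Lemma \ref{matrix}(i) gives $G_{ik}G_{kj}\le G_{kk}G_{ij}$, so $G^2\le gG$. If $0<\ep<(1-R/\mu)/g$, the Neumann series gives $0\le(V-\ep)^{-1}\le G/(1-g\ep)$. Hence $r(F(V-\ep)^{-1})<\mu$, that is, $s(F/\mu-V)<-\ep$.
\end{proof}

\section{Dependence on the diffusion rates}

\subsection{Small diffusion rates}

In this subsection we assume
\begin{enumerate}
\item[(H2)] $s(-V(x))<0$ for all $x\in\oO$.
\end{enumerate}
Set $R(x)=r(F(x)V^{-1}(x))$ and $R^*=\max_{\oO}R$. Recall that $\sigma=2$ if $R<R^*$ on $\partial\Om$ and $\sigma=1$ otherwise.

\begin{theorem}\label{small}
Assume (H1) and (H2), and let $m\ge2$ and $F,V\in\cC^\alpha(\oO)$ with $\alpha>0$. If $d=\max_{i\le m}d_i$ and $\eta$ are small, then $\la(-V^0)<0$ and, with the exponents \eqref{exponents},
\[
-C\big(d^{\theta(\beta_-)}+\eta\big)\le R_0-R^*\le C\big(d^{\theta(\beta_+)}+\eta^{1/m}\big).
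\]
The constant depends only on $\Om$, $\alpha$, $F$ and $V$.
\end{theorem}

We prepare the upper bound with two lemmas and a proposition, in the following setting. Let $E=\oO$ if $\sigma=1$ and $E=\R^N$ if $\sigma=2$, and write $B(x,r)=\{y\in E:|y-x|\le r\}$. Let $A\in\cC^\alpha(E)$ be cooperative with $s(A(x))\le0$ on $E$. Constants depend on $A$ only through its $\cC^\alpha$ norm. Put $\beta=\beta_+$. After decreasing $\alpha$ we may assume
\[
\alpha=(m-1)\beta.
\]
The quantities of Lemma \ref{matrix} are now functions of $(x,z)$. Since $a_{ii}\le s(A)\le0$, no entry of $A$ changes sign. Lemma \ref{poly}(iii) with $r=1$ and the boundedness of $A$ therefore give
\begin{equation}\label{entries}
|a_{ij}(y)|\le2|a_{ij}(x)|+C|x-y|^\beta\qquad(x,y\in E).
\end{equation}

\begin{lemma}\label{minors}
If $|I|\le m-1$, $z>0$ and $|x-y|^\beta\le z$, then $\chi_I(y,z)\asymp\chi_I(x,z)$. Consequently $\tau_{ij}(y,z)\asymp\tau_{ij}(x,z)$.
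\end{lemma}
\begin{proof}
By symmetry it is enough to prove the upper bound. We use induction on $k=|I|$. The case $k=0$ is trivial, and $k=1$ follows from \eqref{entries}. If $z\ge1$, then $\chi_I\asymp z^k$. So let $k\ge2$, $z<1$ and $\chi=\chi_I$. The induction hypothesis applies to the $z$-derivatives $\chi'$ and $\chi''$, which are sums of smaller minors.

Define $\delta>z$ by $\chi'(x,\delta)=2\chi'(x,z)$. Then $\delta^{k-1}\le2\chi'(x,z)\le C$. Since $\chi'$ is convex, $\delta\chi''(x,\delta)\ge\chi'(x,z)$. Put $r=\delta^{1/\beta}$. For $y'\in B(x,r)$,
\[
0\le\chi(y',z)\le\chi(y',\delta)\le\frac{\chi'(y',\delta)^2}{\chi''(y',\delta)}\le C\frac{\chi'(x,\delta)^2}{\chi''(x,\delta)}\le C\delta\chi'(x,z).
\]
Because $k\le m-1$, we also have $r^\alpha=\delta^{m-1}\le C\delta^k\le C\delta\chi'(x,z)$. Lemma \ref{poly}(iii), applied to $\chi(\cdot,z)$, yields
\[
\chi(y,z)\le2\chi(x,z)+C\delta\chi'(x,z)\frac{|x-y|^\beta}{\delta}\le2\chi(x,z)+Cz\chi'(x,z)\le C\chi(x,z).\qedhere
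\]
\end{proof}

The next lemma allows the edges of a cycle to be evaluated at different points.

\begin{lemma}\label{cycles}
Let $e_1,\dots,e_k$ be the edges of a simple cycle, $z>0$ and $B=B(x,z^{1/\beta})$. Then $\prod_l\max_BS_{e_l}(\cdot,z)\le C$.
\end{lemma}
\begin{proof}
Since $S_{ij}\le C/z$, we may assume $z\le1$. Let $f_l(y)=\tau_{e_l}(x,z)a_{e_l}(y)$ and $M_l=\max_Bf_l\le C/z$. By Lemma \ref{minors}, $f_l\asymp S_{e_l}$ on $B$. Hence $\prod_lf_l\le C$ on $B$, and we must bound $\prod_lM_l$. By Taylor's formula and \eqref{entries}, there are polynomials $P_l$ of degree less than $\alpha$ with
\[
|f_l-P_l|\le C_1z^{m-2}\ \text{ on }B,\qquad M_l\le2\min_Bf_l+C_1.
\]
Let $K$ be a large constant. Suppose first that $M_l\ge Kz^{m-2}$ for all $l$. Lemma \ref{poly}(ii) gives a point $y\in B$ with $|P_l(y)|\ge c\max_B|P_l|$ for all $l$. For $K$ large this implies $f_l(y)\ge cM_l/2$, and we are done.

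Otherwise, say $M_1<Kz^{m-2}$. If $M_l\le2C_1$ for some $l\ge2$, then $\prod_lM_l\le Cz^{m-2}z^{2-k}\le C$. If not, then $f_l\ge M_l/4$ on $B$ for all $l\ge2$, and we evaluate $\prod_lf_l$ at a maximum point of $f_1$.
\end{proof}

\begin{proposition}\label{key}
For every $\ep\in(0,1]$ there is a strictly positive Lipschitz vector function $q$ on $\oO$ with
\[
Aq\le C\ep q,\qquad|\nabla\log q_i|\le C\ep^{-1/\beta}.
\]
Consequently $\la(A)\le Cd^{\theta(\beta)}$ for $d\le1$.
\end{proposition}
\begin{proof}
Put $\ell=\ep^{1/\beta}$, so that $\ell^\alpha=\ep^{m-1}$. When $z$ is not displayed, it equals $\ep$.

\medskip\noindent{\bf Step 1.} We construct a slowly varying vector $b(x)$ which will give the size of $q$. For $i\ne j$ let
\[
\omega_{ij}(x)=c_0\sup_{y\in E}S_{ij}(y)e^{-|x-y|/\ell}.
\]
Then $\omega_{ij}(x)\le e^{|x-x'|/\ell}\omega_{ij}(x')$. We claim that, for a small constant $c_0$,
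\begin{gather}
\omega_{ij}\le1/\ep,\qquad\omega(\Gamma)\le1\ \text{ for all cycles }\Gamma,\label{w1}\\
cS_{ij}(y)\le\omega_{ij}(x)\le\tfrac12\big(S_{ij}(y)+1\big)\quad\text{for }y\in B(x,\ell).\label{w2}
\end{gather}
The first inequality in each line is clear. Given a simple cycle and points $y_l\in E$, let $\rho=1+\max_l|y_l-x|/\ell$ and $z=\ep\rho^\beta$. Lemmas \ref{matrix}(iii) and \ref{cycles} give
\[
\prod_lS_{e_l}(y_l)e^{-|x-y_l|/\ell}\le\rho^{m^2\beta}e^{1-\rho}\prod_lS_{e_l}(y_l,z)\le C.
\]
This proves \eqref{w1}. With a single point $y$, Lemma \ref{minors} and \eqref{entries} give in the same way
\[
S_{ij}(y)\le C\rho^{m\beta}\tau_{ij}(x,z)\big(a_{ij}(x)+z\big)\le C\rho^{2m\beta}\big(S_{ij}(x)+1\big).
\]
Thus $\omega_{ij}\le Cc_0(S_{ij}+1)$ everywhere, and \eqref{w2} follows from the slow variation of $\omega_{ij}$.

Let $b_i(x)$ be the largest $\omega(x)$-weight of a walk starting at $i$, where the empty walk has weight $1$. By \eqref{w1}, the maximum is attained on a simple path. Hence
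\begin{equation}\label{b}
b_i\ge1,\qquad\omega_{ij}b_j\le b_i,\qquad b_i(x)\le e^{m|x-x'|/\ell}b_i(x').
\end{equation}

\medskip\noindent{\bf Step 2.} Fix $x\in\oO$, and write $B=B(x,\ell)$, $b=b(x)$ and $\omega=\omega(x)$. By \eqref{w2}, \eqref{b} and Lemma \ref{matrix}(ii), we have $b_jT^j\le Cb$ on $B$ for every $j$. We choose an index set $J$ as follows.

{\it Case 1: $\max_ib_i\le\ep^{2-m}$.} Take $J=\{1,\dots,m\}$. Here $b_j/b_i\le\ep^{2-m}$ for all $i,j$.

{\it Case 2: $\max_ib_i>\ep^{2-m}$.} By \eqref{w1}, a heaviest simple path has $m-1$ edges, each of weight greater than $1$. Label it $1\to2\to\dots\to m$, and take $J=\{m\}$. Its tails are also heaviest, so $b_i=\prod_{k=i}^{m-1}\omega_{k,k+1}$ and $b_m=1$. Hence $b_j/b_i\le\ep^{2-m}$ whenever $i\ne m$. By \eqref{w2}, $S_{k,k+1}\ge\omega_{k,k+1}$ on $B$. Lemma \ref{matrix} then gives $T^m\ge b$ on $B$.

In both cases, $h=\sum_{j\in J}b_jT^j$ satisfies
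\[
b\le h\le Cb,\qquad Ah\le\ep h\qquad\text{on }B.
\]

\medskip\noindent{\bf Step 3.} We replace $h$ by a function whose gradient can be estimated. Let $\tilde A$ be the Taylor polynomial of $A$ at $x$ plus $C\ell^\alpha\bJ$, so that $Z=\tilde A-A$ satisfies $0\le Z\le C\ep^{m-1}\bJ$ on $B$. In Case 2 we make one change: row $m$ of $\tilde A$ is row $m$ of $A$. The bounds on $b_j/b_i$ in Step 2 show that $Zh\le C_2\ep h$ in both cases.

Let $K=1+2C_2$. Since $\tilde Ah\le(1+C_2)\ep h$, we have $s(\tilde A)<K\ep$ on $B$. Let $\tilde T^j$ be the vectors of Lemma \ref{matrix} for $\tilde A$ and $z=K\ep$, and put $q^x=\sum_{j\in J}b_j\tilde T^j$. We have $A\tilde T^j\le\tilde A\tilde T^j\le K\ep\tilde T^j$. Lemma \ref{matrix}(i), applied to $\tilde A$ and to $A$, gives
\[
b_j\tilde T^j\le h,\qquad\tilde T^j\ge T^j(\cdot,K\ep)\ge K^{-m}T^j.
\]
Therefore $Aq^x\le K\ep q^x$ and $q^x\asymp b$ on $B$.

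For $j\in J$, the vector $\tilde T^j$ involves only polynomial rows of $\tilde A$. By Cramer's rule, $\tilde T^j_i=U_i/Q$ with polynomials $U_i,Q$ of bounded degree, where
\[
Q=\det(K\ep-\tilde A_{\hj})=\chi_{\hj}(\cdot,K\ep)\det(1-GZ_{\hj}),\qquad G=(K\ep-A_{\hj})^{-1}.
\]
The restriction $h'$ of $h$ to $\hj$ satisfies $Gh'\le h'/((K-1)\ep)$, so $GZ_{\hj}h'\le h'/2$. Thus $r(GZ_{\hj})\le1/2$, and the last determinant lies in $[2^{-m},2^m]$. By Lemma \ref{minors}, $Q\asymp Q(x)$ on $B$. It follows that $0\le U_i\le CQ(x)b_i/b_j$ on $B$. Applying Lemma \ref{poly}(i) to $U_i$ and $Q$, we obtain $|\nabla q^x_i|\le Cb_i/\ell$ on $B$.

\medskip\noindent{\bf Step 4.} Take a partition of unity $\{\zeta_k\}$ on $\oO$, subordinate to balls $B(x_k,\ell)$ with $x_k\in\oO$ and bounded overlap, such that $|\nabla\zeta_k|\le C/\ell$. Set $q=\sum_k\zeta_kq^{x_k}$. Then $Aq\le K\ep q$. By \eqref{b}, $q^{x_k}(y)\asymp b(y)$ on $B(x_k,\ell)$. Hence $q\asymp b$ and $|\nabla q_i|\le Cq_i/\ell$.

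The same construction for $A^T$ gives a vector $p$. Lemma \ref{energy}(i) yields $\la(A)\le C(\ep+d\ep^{-2/\beta})$, and we take $\ep=d^{\theta(\beta)}$.
\end{proof}

\begin{remark}\label{extend}
For $\sigma=2$, the bound on $\la(A)$ also holds if $A$ is given only on $\oO$ and $s(A)\le-c$ on $\partial\Om$, with $C$ depending on $c$. Indeed, extend $A$ to $\R^N$ in $\cC^\alpha$. For small $\kappa>0$, the matrix $A+\kappa\bJ$ is cooperative with negative spectral bound in a thin two-sided collar $U$ of $\partial\Om$. Choose smooth $\zeta_1,\zeta_2$ with values in $[0,1]$ such that $\zeta_1=1$ outside $\Om$, $\zeta_1=0$ on $\Om\setminus U$, $\zeta_2=1$ on $\oO$, and $\zeta_2$ is supported in $\Om\cup U$. Proposition \ref{key} applies to $\zeta_2(A+\kappa\zeta_1\bJ)$, which dominates $A$ on $\oO$.
\end{remark}

Below, $[M]$ denotes the matrix $M$ with its negative off-diagonal entries replaced by zero. We also use that the Perron root and normalized Perron vectors $p,q$ are smooth functions near an irreducible cooperative matrix, and that the derivative of the root in the direction $M$ is $p^TMq/p^Tq$.

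\begin{proof}[Proof of Theorem \ref{small}]
{\bf Step 1.} We prove the upper bound. Let $g=\max_{\oO}\tr V^{-1}$, $t=K(d^{\theta(\beta_+)}+\eta^{1/m})$, $\mu=R^*+t$, and
\[
A=F-\mu V+(1+\mu)\eta\bJ+t/(2g).
\]
By Lemma \ref{gap}, $s(A(x))\le-t/(2g)+C\eta^{1/m}\le0$ if $K$ is large. If $\sigma=2$, then $s(F-R^*V)<0$ on $\partial\Om$, so $s(A)\le-c$ there for small $d$ and $\eta$. Proposition \ref{key} and Remark \ref{extend}, with diffusion matrix $\mu\bD$, give
\[
\mu\la(F^0/\mu-V^0)\le s(\mu\bD\Delta+A)-t/(2g)\le Cd^{\theta(\beta_+)}-t/(2g)<0
\]
for $K$ large. Hence $\la(-V^0)<0$, and $R_0<\mu$ by \eqref{sign}.

\medskip\noindent{\bf Step 2.} For the lower bound we may assume $R^*>0$. Now let $A=F/R^*-V$, and let $R(x_0)=R^*$. Some irreducible principal block of $A(x_0)$, possibly of size one, has spectral bound $0$. We restrict all matrices to this block, which cannot increase $\la$. By (H2), $F(x_0)\ne0$. Near $x_0$ the function $s(A(x))$ is of class $\cC^\alpha$ and has a maximum at $x_0$, and $x_0$ is an interior point if $\sigma=2$. Thus, for $x$ near $x_0$ and small $t>0$,
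\[
s(A(x)+tF(x))\ge ct-C|x-x_0|^{\beta_-}.
\]
Let $r=d^{1/(2+\beta_-)}$ and $t=K(r^{\beta_-}+\eta)$. For $|x-x_0|\le r$ define
\[
A'=\begin{cases}[A+tF-C\eta\bJ],&\alpha\ge1,\\ [A(x_0)+tF(x_0)-C(\eta+r^\alpha)\bJ],&\alpha<1.\end{cases}
\]
Then $A'\le(1/R^*+t)F^0-V^0$. The matrix $A'$ is uniformly Lipschitz and close to $A(x_0)$, and $s(A')\ge ct-C(r^{\beta_-}+\eta)$. Lemma \ref{energy}(ii), with $p^Tq=1$ and $\phi=(r-|x-x_0|)_+$, gives
\[
\la\big((1/R^*+t)F^0-V^0\big)\ge ct-C(r^{\beta_-}+\eta+dr^{-2})>0
\]
for $K$ large. By \eqref{sign}, $R_0>(1/R^*+t)^{-1}\ge R^*-Ct$.
\end{proof}

\begin{remark}
If $m=1$, the lower bound is unchanged, and Lemma \ref{energy}(i) with $p=q=1$ gives $R_0\le R^*+C\eta$. If $V^0=V$ and $F^0\le(1+C\eta)F$, as is typical for mass action incidence, then $\eta^{1/m}$ may be replaced by $\eta$ in Theorem \ref{small}. This follows from the monotonicity and homogeneity of $R_0$ in $F^0$.
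\end{remark}

For irreducible models we can find the leading term. Suppose that $F(x)\ne0$ and $F(x)-V(x)$ is irreducible for all $x\in\oO$. Then $R^*>0$. Let $p(x),q(x)$ be the left and right Perron vectors of $A=F/R^*-V$, normalized by $p^TFq=1$ and $|q|=1$. Define
\[
D_*=\sum_{i=1}^md_ip_iq_i,\qquad W=-p^TAq,\qquad \gamma=\min_{\phi\in H^1(\Om),\ \|\phi\|=1}\int\big(D_*|\nabla\phi|^2+W\phi^2\big).
\]
The function $W$ is nonnegative and vanishes exactly on $\{R=R^*\}$. Fix a neighborhood $U$ of this set in $\oO$, and define $\eta_U$ like $\eta$, with suprema over $U$ only.

\begin{theorem}\label{irred}
In this situation, assume (H1), (H2) and that $F,V$ are Lipschitz. Then, for small $d$ and $\eta$,
\[
\Big|\frac1{R_0}-\frac1{R^*}-\gamma\Big|\le C\varrho,\qquad\varrho:=d+\sqrt{d\gamma}+\eta_U+\eta\gamma.
\]
\end{theorem}
\begin{proof}
Write $\pi_i=p_iq_i$. These are positive Lipschitz functions, so $D_*\asymp d$ and $|\nabla D_*|\le Cd$. A test function of width $d^{1/3}$ at a zero of $W$ gives $\gamma\le Cd^{1/3}$, and hence $\gamma^2\le C\sqrt{d\gamma}$. The entries of $F^0-F$ and $V^0-V$ are bounded pointwise by $\tilde\eta=C(\eta_U+\eta W)$.

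\medskip\noindent{\bf Step 1.} Let $t=\gamma+K\varrho$ and $A'=[A+tF-C\tilde\eta\bJ]\le(1/R^*+t)F^0-V^0$. Normalize the Perron vectors $p',q'$ of $A'$ as above. They are uniformly Lipschitz, and $p_i'q_i'=(1+O(t+\eta))\pi_i$. Since $s(A')\ge(t-W)/p^Tq-C(t^2+\tilde\eta)$, we get
\[
p'^TA'q'\ge t-W-C(t+\eta)(t+W)-C\eta_U.
\]
Apply Lemma \ref{energy}(ii) with the minimizer $\phi$ defining $\gamma$. Its right side is at least
\[
t-\gamma-C(t+\eta)t-C(d+\sqrt{d\gamma}+\eta_U).
\]
This is positive if $K$ is large and then $d,\eta$ are small. Hence $1/R_0-1/R^*<\gamma+K\varrho$.

\medskip\noindent{\bf Step 2.} Now let $t=1/R_0-1/R^*$, which is small by Theorem \ref{small} and the preceding remark. Let $u_i=q_iw_i$ be an eigenfunction for $\la(F^0/R_0-V^0)=0$, with $\|w\|=1$. Put
\[
\phi=\frac{\sum_i\pi_iw_i}{\sum_i\pi_i},\qquad v_i=w_i-\phi,\qquad f_i=\sqrt{\pi_i}\,w_i,\qquad\mathcal E=\sum_i\int\Big(d_i|\nabla f_i|^2+\frac{W}{p^Tq}f_i^2\Big).
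\]
Multiply the $i$th equation by $p_iw_i$, and use \eqref{id1} and \eqref{id2} for $A$. By irreducibility, the last sum in \eqref{id2} is at least $c|v|^2$. Since $p^TFq=1$, we obtain
\begin{equation}\label{E1}
(1-C\eta)\mathcal E+c\|v\|^2\le t\|\phi\|^2+C|t|\|v\|+C(d+\eta_U).
\end{equation}
We claim that
\begin{equation}\label{E2}
\mathcal E\ge\gamma\|\phi\|^2-C(d\gamma)^{1/4}\|v\|-C\sqrt{d\gamma}.
\end{equation}
We may assume $\gamma>0$. Let $H_0=-\operatorname{div}(D_*\nabla\,\cdot)$ with Neumann conditions, $H=H_0+W$ and $\psi=\gamma H^{-1}\phi$. Since $H\ge\gamma$, we have $\|\psi\|\le\|\phi\|\le C$ and $\langle H\psi,\psi\rangle\le\gamma\|\phi\|^2$. In particular, $d\|\nabla\psi\|\le C\sqrt{d\gamma}$. Multiplying $H\psi=\gamma\phi$ by $H_0\psi$ gives
\[
\|H_0\psi\|^2\le\gamma\langle\phi,H_0\psi\rangle-\int D_*\psi\nabla W\cdot\nabla\psi.
\]
Thus $\|H_0\psi\|^2\le C(\gamma^2+\sqrt{d\gamma})$, and so $d\|\Delta\psi\|\le C(d\gamma)^{1/4}$. Next use the pointwise inequalities
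\[
|\nabla f_i|^2\ge2\sqrt{\pi_i}\,\nabla\psi\cdot\nabla f_i-\pi_i|\nabla\psi|^2,\qquad\frac{\sum_if_i^2}{p^Tq}\ge\phi^2\ge2\phi\psi-\psi^2.
\]
After an integration by parts they give
\[
\mathcal E\ge2\langle H\psi,\phi\rangle-\langle H\psi,\psi\rangle-Cd\|\Delta\psi\|\|v\|-Cd\|\nabla\psi\|,
\]
which implies \eqref{E2}.

By \eqref{E1}, \eqref{E2} and Young's inequality, $(\gamma-t)\|\phi\|^2+c\|v\|^2\le C(t^2+\varrho)$. Hence $\|v\|$ is small, $\|\phi\|\ge c$, and $\gamma-t\le C(t^2+\varrho)$. Finally, $t^2\le2\gamma^2+2(\gamma-t)^2$ and $\gamma-t$ is small, so $\gamma-t\le C\varrho$.
\end{proof}

\subsection{Large diffusion rates}

Let a hat denote the mean over $\Om$. Put $R^\infty=r(\hat F\hat V^{-1})$ and $\ud=\min_{i\le m}d_i$.

\begin{theorem}\label{large}
Assume (H1) and $s(-\hat V)<0$. If $1/\ud$ and $\eta$ are small, then $\la(-V^0)<0$ and
\[
-C(1/\ud+\eta)\le R_0-R^\infty\le C(1/\ud+\eta^{1/m}).
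\]
\end{theorem}
\begin{proof}
Order the indices so that $\hat F-\hat V$ is block upper triangular, with irreducible diagonal blocks $I_1,\dots,I_k$. The entries of $F$ and $-V$ below these blocks are nonnegative with mean zero, so they vanish identically.

Let $\mu>0$ be close to $R^\infty$, and let $A=(F/\mu-V)_{I_l}$. Then $A$ stays bounded, and $\hat A$ stays in a compact set of irreducible matrices. This is clear if $R^\infty>0$. If $R^\infty=0$, then $F_{I_l}=0$, since otherwise $s(\hat A)>0$ for small $\mu$. Let $q$ be the unit Perron vector of $\hat A$, and let $\xi$ be the Neumann solution of $-\Delta\xi=(A-\hat A)q$ with mean zero. It is bounded. With $\bD$ restricted to $I_l$, the vector $v^l=q+\bD^{-1}\xi$ satisfies $v^l_i\asymp1$ and
\[
(\bD\Delta v^l+Av^l)_i=\big(s(\hat A)+O(1/\ud)\big)v^l_i.
\]
Let $\kappa=1/\ud+\eta^{1/m}$, $\mu=R^\infty+K\kappa$, and $u=\kappa^lv^l$ on $I_l$. Lemma \ref{gap}(ii) gives $\mu s(\hat A)\le-cK\kappa$. Therefore
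\[
(\mu\bD\Delta+F^0-\mu V^0)u\le(-cK\kappa+C\kappa+C\eta\kappa^{1-m})u.
\]
The coefficient is negative for large $K$, and the upper bound follows from \eqref{sign}.

If $R^\infty>0$, choose a block on which $\hat F/R^\infty-\hat V$ has spectral bound $0$. For $\mu=R^\infty-t$ with small $t>0$, we have $s(\hat A)\ge ct$ on this block. The subsolution $v^l$ gives $\la(F^0/\mu-V^0)\ge ct-C(1/\ud+\eta)$, and the lower bound follows.
\end{proof}

\section{Examples and applications}

\subsection{Optimality of the exponents}

Every matrix function $F\ge0$ arises, with $V=1$ and $\eta=0$, from the model
\begin{equation}\label{realize}
\partial_tu=d\Delta u+SF(x)u-u,\qquad\partial_tS=d_{m+1}\Delta S+1-S-S\sum_i(F(x)u)_i,
\end{equation}
where $u\in\R^m$ and the disease-free state is $(u,S)=(0,1)$.

\begin{theorem}\label{sharp}
Let $\Om$, $m\ge2$, $\alpha>0$ and $\sigma\in\{1,2\}$ be given. For each of the inequalities
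\[
{\rm(i)}\ \ R_0\le R^*-cd^{\theta(\beta_-)},\qquad\qquad{\rm(ii)}\ \ R_0\ge R^*+cd^{\theta(\beta_+)},
\]
there is a model \eqref{realize} with $F\in\cC^\alpha(\oO)$ and this value of $\sigma$ for which it holds for all small $d$.
\end{theorem}
\begin{proof}
Unused compartments are given zero rows and columns in $F$. Let $\Sigma=\partial\Om$ if $\sigma=1$, and let $\Sigma$ be a sphere inside $\Om$ if $\sigma=2$. Put $\rho=\dist(\cdot,\Sigma)$. For $0<\beta\le\sigma$, choose $g:\oO\to[0,1/2]$ equal to $\rho^\beta$ near $\Sigma$, and smooth and positive off $\Sigma$. Then $g\in\cC^\beta$, and $g$ is smooth if $\beta=\sigma$. Set $h=d^{1/(2+\beta)}$.

\medskip\noindent{\bf Step 1.} For (i), take $\beta=\beta_-$ and one compartment with $F=1-g$, so that $R^*=1$. Integration along the normals to $\Sigma$ gives
\[
\int_{\rho<h}v^2\le C\int_{h<\rho<2h}v^2+Ch^2\int|\nabla v|^2.
\]
Hence $\int v^2\le Ch^{-\beta}\int(d|\nabla v|^2+gv^2)$. The variational formula for the scalar $R_0$ yields
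\[
1-R_0=\inf_v\frac{\int(d|\nabla v|^2+gv^2)}{\int(d|\nabla v|^2+v^2)}\ge ch^\beta=cd^{\theta(\beta)}.
\]

For (ii), put $\beta=\beta_+$. We construct $F=1+A\ge0$ with $\max s(A(x))=0$, so that $R^*=1$, and with
\begin{equation}\label{goal}
s(d\Delta+A)\ge cd^{\theta(\beta)}\quad\text{for all small }d.
\end{equation}
This suffices: for $\mu=1+cd^{\theta(\beta)}$ it gives $\mu\la(F/\mu-1)=s(\mu d\Delta+A)+1-\mu\ge0$.

\medskip\noindent{\bf Step 2.} Suppose that $m=2$ or $\beta=\sigma$, so that $g\in\cC^\alpha$. Take
\[
A=\begin{pmatrix}-g&1\\ \zeta g^2&-g\end{pmatrix}.
\]
Here $\zeta\equiv1$ if $\sigma=1$. If $\sigma=2$, then $\zeta$ is a cutoff equal to $1$ near $\Sigma$ and to $0$ near $\partial\Om$.

For $\phi(y)=\min\{1,y^{-\beta/2}\}$ we have $-\int_0^\infty(y^\beta\phi)'\phi'\,dy=\beta^2/4>0$. Replace $\phi$ by $(\phi-\kappa)_+$ with small $\kappa$, and mollify. This gives $\phi\in C_c^\infty([0,\infty))$, constant near $0$, with $\int_0^\infty y^\beta\phi\phi''>0$. Under the dilation $\phi(y/L)$ this integral scales like $L^{\beta-1}$, while $\int_0^\infty(\phi'')^2$ scales like $L^{-3}$. After a dilation we therefore have, for some small $\kappa>0$,
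\[
\int_0^\infty\big((\kappa+y^\beta)\phi-\phi''\big)^2dy<\int_0^\infty y^{2\beta}\phi^2dy.
\]
Let $H=\kappa h^\beta+g-d\Delta$ with Neumann conditions, and $v=\phi(\rho/h)$. On the support of $v$, with $y=\rho/h$, we have $Hv=h^\beta((\kappa+y^\beta)\phi-\phi''+O(h))$. Hence $\|Hv\|<\|gv\|$ for small $h$. The operator $H^{-1}\zeta g^2H^{-1}$ is compact, self-adjoint and positivity preserving. Testing it with $Hv$ shows that it has an eigenvalue greater than $1$ with an eigenfunction $w\ge0$. Then $u=(H^{-1}w,w)^T$ satisfies $d\Delta u+Au\ge\kappa h^\beta u$, which proves \eqref{goal}.

\medskip\noindent{\bf Step 3.} It remains to treat $m\ge3$ and $\beta=\alpha/(m-1)$. We begin with a periodic pattern. For $y\in\R^N$, let $a(y)=(1+\cos y_1)/4$ and
\[
\mathcal A(y)=-1+\sum_{i<m}E_{i,i+1}+a(E_{m-1,1}+E_{m,2})+(1-2a)E_{m,1}.
\]
This matrix is cooperative and annihilates $(1,\dots,1,1-a)^T$, so $s(\mathcal A)\equiv0$. We claim that there are $L,\kappa>0$ such that, for every $t\in[1,1+\kappa]$, the inequality
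\begin{equation}\label{cell}
t\Delta u+\mathcal Au\ge\kappa u\quad\text{in }\{|y|<L\}
\end{equation}
has a nonzero solution $u\ge0$ with zero boundary values.

Let $v_0=1+\delta\cos y_1$ with $\delta=2^{-m-1}$. The means of $v_0^2-2av_0\Delta v_0$ and $v_0(1-\Delta)^mv_0$ over a period are $1+\delta^2/2+\delta(1+\delta)/4$ and $1+\delta/4$, respectively, and the first is larger. Multiply $v_0$ by a slowly varying cutoff, take $\kappa$ small, and put $\mathcal L=1+\kappa-t\Delta$. We obtain $v\in C_c^\infty(\{|y|<L\})$, for some $L$, such that for all $t\in[1,1+\kappa]$,
\[
\int_{\R^N}\big(2av\mathcal Lv+(1-2a)v^2\big)>\int_{\R^N}v\mathcal L^mv.
\]
Let $G$ be the Dirichlet inverse of $\mathcal L$ on the ball, and let $\mathcal S=Ga+aG+G(1-2a)G$. With $f=\mathcal Lv$, the last inequality reads $\langle\mathcal Sf,f\rangle>\langle\mathcal L^{m-2}f,f\rangle$. Since $\mathcal S$ is self-adjoint,
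\[
r(G^{m-2}\mathcal S)=r\big(G^{(m-2)/2}\mathcal SG^{(m-2)/2}\big)>1.
\]
The operator $G^{m-2}\mathcal S$ is compact and positivity preserving, so this number is an eigenvalue with an eigenfunction $w\ge0$. Define
\[
u_1=Gw,\quad u_m=G\big(aw+(1-2a)u_1\big),\quad u_{m-1}=G(u_m+au_1),\quad u_i=Gu_{i+1}\ \ (2\le i\le m-2).
\]
Then $u_2=G^{m-2}\mathcal Sw\ge w$, and \eqref{cell} follows.

\medskip\noindent{\bf Step 4.} We place rescaled copies of $\mathcal A$ in $\Om$. Let $\ep_k$ be a geometric sequence, and put
\[
\ell_k=\ep_k^{1/\beta},\qquad r_k=\ep_k^{1/\alpha}\ge\ell_k,\qquad\delta_k=\ep_k\ell_k^2.
\]
Choose the ratio so that $\delta_k=(1+\kappa)\delta_{k+1}$. If $\ep_1$ is small, a compact subset of $\Om$ contains disjoint balls with centers $x_k$ and radii $2Lr_k$. Let $\zeta_k=\zeta((x-x_k)/(Lr_k))$, where $\zeta$ is a cutoff equal to $1$ for $|y|\le1$ and supported in $|y|<2$. Define $A$ by $a_{i,i+1}=1$, $a_{ij}=0$ for $j>i+1$, and
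\[
a_{ij}(x)=\sum_k(\ep_k\zeta_k(x))^{i-j+1}\mathcal A_{ij}\big((x-x_k)/\ell_k\big)\qquad(j\le i).
\]
Where $\zeta_k>0$, the matrix $A$ is diagonally similar to $\ep_k\zeta_k\mathcal A$. Elsewhere it is nilpotent. Thus $s(A)\equiv0$.

On the diagonal, the $n$th derivatives of the $k$th term are $O(r_k^{\alpha-n})$. Below the diagonal only entries with $i-j+1\ge m-1$ are nonzero. Since $\ep_k^{m-1}=\ell_k^\alpha$, their $n$th derivatives are $O(\ell_k^{\alpha-n})$. The supports are disjoint, so $A\in\cC^\alpha$. If $\sigma=2$, we also subtract from the diagonal a smooth function with values in $[0,1/2]$ that is positive on $\partial\Om$ and zero on the balls.

Every small $d$ equals $t\delta_k$ for some $k$ and some $t\in[1,1+\kappa]$. On $|x-x_k|<L\ell_k$, the substitution $y=(x-x_k)/\ell_k$ and a constant diagonal similarity turn $d\Delta+A$ into $\ep_k(t\Delta_y+\mathcal A)$. The solution of \eqref{cell}, transformed back and extended by zero, is a weak subsolution. Hence $s(d\Delta+A)\ge\kappa\ep_k\ge cd^{\theta(\beta)}$.
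\end{proof}

\begin{remark}
The other terms in Theorems \ref{small} and \ref{large} are also optimal under (H1). Take $V^0=V=1$ and $F=1+\sum_{i<m}E_{i,i+1}$. Then $F^0=F+\eta E_{m,1}$ gives $R_0=1+\eta^{1/m}$, and $F^0=(1-\eta)F$ gives $R_0=1-\eta$. For the term $1/\ud$, take $m=1$, $V=1$ and $F=1+\varphi$, where $-\Delta\varphi=\la_1\varphi$ is a nonconstant Neumann eigenfunction with $|\varphi|\le1$. The test function $1+\varphi/(d\la_1)$ gives $R_0\ge R^\infty+c/d$.
\end{remark}

\subsection{A vector-host model}

In Theorem \ref{irred}, suppose that $F,V$ are smooth and that $R$ has a unique maximum point $x_0$, which is interior and nondegenerate. Expanding $s(A+(1/R-1/R^*)F)=0$ gives $W=1/R-1/R^*+O((R^*-R)^2)$. The harmonic approximation \cite{Simon} for the scalar problem states that
\[
\gamma=\sqrt{D_*(x_0)/2}\,\tr\sqrt{\nabla^2W(x_0)}+o(\sqrt d).
\]
It is uniform in the ratios $d_i/d$, because $D_*/d$ is uniformly positive and uniformly Lipschitz. Therefore
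\begin{equation}\label{harm}
R_0=R^*-R^*\sqrt{D_*(x_0)/2}\,\tr\sqrt{-\nabla^2R(x_0)}+o(\sqrt d)+O(\eta_U).
\end{equation}

The second vector-host model in \cite[Section 4.1]{ChenShi} has $n=4$, $m=2$ and the form
\[
F^0=\begin{pmatrix}0&k_1S_1\\k_2S_2&0\end{pmatrix},\qquad V^0=\begin{pmatrix}v_1&0\\0&v_2\end{pmatrix},\qquad d_{i+2}\Delta S_i+\Lambda_i-b_iS_i=0,\quad\partial_\nu S_i=0.
\]
Here $S_1,S_2$ are the susceptible hosts and vectors, and we take all coefficients smooth and positive. Then $S_i\to\Lambda_i/b_i$ uniformly as $d_{i+2}\to0$, and $R=\big(k_1k_2\Lambda_1\Lambda_2/(b_1b_2v_1v_2)\big)^{1/2}$.

\begin{proposition}
If $R$ has a unique maximum point $x_0$, which is interior and nondegenerate, then as $(d_1,\dots,d_4)\to0$,
\[
R_0=R^*-\frac12\sqrt{R^*\Big(\frac{d_1}{v_1(x_0)}+\frac{d_2}{v_2(x_0)}\Big)}\,\tr\sqrt{-\nabla^2R(x_0)}+o\big(\sqrt{d_1+d_2}\big)+O(d_3+d_4).
\]
\end{proposition}
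\begin{proof}
Take $U\Subset\Om$. For $x'\in U$, compare $\pm(S_i-\Lambda_i/b_i)$ with $C|x-x'|^2+C'd_{i+2}$ on a ball of fixed radius about $x'$. This gives $\eta_U=O(d_3+d_4)$. At $x_0$, the equations $Aq=0$, $A^Tp=0$ and $p^TFq=1$ give $p_iq_i=1/(2R^*v_i)$. Now use \eqref{harm}.
\end{proof}

\section{Appendix}

Let $E$, $\sigma$ and $B=B(x,r)$ be as in Section 3.1, with $x\in E$ and $0<r\le r_0$. The constants below depend on $\Om$, $r_0$, $\alpha$, and the degrees and number of the polynomials.

\begin{lemma}\label{poly}
\begin{enumerate}
\item[(i)] Every polynomial $P$ satisfies $|P|+r|\nabla P|+r^2|\nabla^2P|\le C\max_B|P|$ on the Euclidean ball with center $x$ and radius $r$.
\item[(ii)] For polynomials $P_1,\dots,P_k$, there is $y\in B$ with $|P_l(y)|\ge c\max_B|P_l|$ for all $l$.
\item[(iii)] Let $f\in\cC^\alpha(E)$, $0\le f\le M$ on $B$, and $0<\beta\le\min\{\alpha,\sigma\}$. Then, for $y\in B$,
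\[
f(y)\le2f(x)+C\big(M+\|f\|_{\cC^\alpha}r^\alpha\big)(|x-y|/r)^\beta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\partial\Om$ is smooth, $B$ contains a Euclidean ball of radius $cr$. Thus (i) follows by scaling and the equivalence of norms in finite dimensions.

For (ii), we may discard zero polynomials. A product of nonzero polynomials is nonzero, so compactness gives $\max\prod_l|P_l|\ge c\prod_l\max|P_l|$ on the unit ball, and hence on any ball. By (i), the same holds on $B$. Take a maximum point of the product.

For (iii), let $P$ be the Taylor polynomial of $f$ at $x$. Put $M'=M+\|f\|_{\cC^\alpha}r^\alpha$ and $t=|x-y|/r\le1$. Then $|f(y)-P(y)|\le CM't^\alpha$ and $\max_B|P|\le CM'$. If $\sigma=1$, part (i) gives $f(y)\le f(x)+CM'(t+t^\alpha)$. If $\sigma=2$, then $2x-y\in B$, and part (i) gives
\[
f(y)\le f(y)+f(2x-y)\le2f(x)+CM'(t^2+t^\alpha).\qedhere
\]
\end{proof}

\end{document}
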